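\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pre}{\sqsubseteq}
\newcommand{\ppre}{\sqsubset}

\title{On transfinite generalized Lyndon words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a generalized lexicographical order, the way two letters are compared may depend on their position, or on the whole prefix before them.
Finite words and words of length $\omega$ are known to factorize uniquely into generalized Lyndon words.
We extend this theorem to words of every ordinal length, for every alphabet and every generalized order; on one letter it reduces to the Cantor normal form.
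The factors need not be primitive.
We determine exactly the orders for which they can be taken primitive, which answers a question of Burcroff and Winsor: for orders depending on the position, the condition is that the positions $\lambda+n$ and $n$ carry the same order for every limit ordinal $\lambda$ and every finite $n$.
We also describe the first and the last factor for all orders.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $A$ be an alphabet, and let a total order on $A$ be chosen for each position.
Comparing two words at their first difference gives a \emph{generalized lexicographical order}.
The finite words that are strictly smaller than their other rotations are the \emph{generalized Lyndon words}, introduced by Reutenauer in~\cite{R2}.
He proved that each finite word is, in exactly one way, a product $\ell_1\cdots\ell_n$ of such words with $\ell_1^\omega\ge\cdots\ge\ell_n^\omega$.
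For the usual order this is the theorem of Chen, Fox and Lyndon~\cite{CFL}.

Dolce, Restivo and Reutenauer gave a combinatorial proof of this result~\cite[Theorem 16]{DRR}, and asked for its extension to words of length $\omega$, which was known for the usual order~\cite{S}.
This problem was solved by Burcroff and Winsor~\cite{BW} and by Postic and Zamboni~\cite{PZ}; the latter allow the order on the letters to depend on the whole common prefix.
Beyond length $\omega$, Boasson and Carton~\cite{BC} treated the usual order: each word of countable length has a unique \emph{densely nonincreasing} factorization into primitive Lyndon words.
At the end of~\cite{BW}, Burcroff and Winsor ask whether this remains true for generalized orders.

In this paper we prove a factorization theorem with no restriction on the length, the alphabet or the order.
We call a nonempty word $w$ of any ordinal length a generalized Lyndon word if $u^\omega<v^\omega$ for each nontrivial factorization $w=uv$.
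For finite words this is one of the characterizations in~\cite[Theorem 14]{DRR}.
Theorem~\ref{theo:factorization} states that every word can be written in exactly one way as
$$
\prod_{i<\gamma}\ell_i^{\,n_i},\qquad \ell_i^\omega>\ell_{i+1}^\omega \ \text{ whenever } i+1<\gamma,
$$
where $\gamma$ is an ordinal, the $\ell_i$ are generalized Lyndon words and the $n_i$ are positive integers.
As in~\cite{BC}, the sequence may go up at a limit index.
This is unavoidable for every order on two or more letters (Example~\ref{ex:limit}).

The factors above are not always primitive: $a^\omega$ is a generalized Lyndon word in our sense.
We next ask for primitive factors with arbitrary ordinal exponents, which is the form of the theorem in~\cite{BC}.
This form holds for all orders and all lengths less than $\omega\cdot2$ (Corollary~\ref{cor:short}), but it can fail at length $\omega\cdot 2$ (Example~\ref{ex:failure}).
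Taken literally, the question of Burcroff and Winsor thus has a negative answer.
In Theorem~\ref{theo:prime} we characterize the orders for which the answer is positive.
In particular, each order of~\cite{DRR} has exactly one extension to ordinal positions for which it is positive.
The theorems of~\cite{BW,PZ,BC} quoted above are special cases of our results, and we obtain the analogue of the last one for Galois words (Corollary~\ref{cor:galois}).

We also characterize the last factor (Corollary~\ref{cor:last}) and the first factor (Theorem~\ref{theo:first}) for every order.
In~\cite{DRR} the first factor is described for the usual and the alternating order.

Section~\ref{sec:conclusions} contains some final remarks and an open problem.

\section{Definitions and notations}
\label{sec:def}

Our reference for ordinals is~\cite{Ro}.
We fix an arbitrary uncountable cardinal $\kappa$, and all ordinals below are less than $\kappa$.
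The sum, product and power of two such ordinals are again less than $\kappa$.
The bound only makes the words form a set; the choice $\kappa=\omega_1$ gives the countable words.
Limit ordinals are nonzero.
Each ordinal $\alpha\ge1$ has a unique \emph{Cantor normal form} $\omega^{e_1}+\cdots+\omega^{e_k}$ with $e_1\ge\cdots\ge e_k$.
If $\beta+\delta=\omega^e$ and $\delta\neq0$, then $\delta=\omega^e$.

The \emph{alphabet} $A$ is any set.
A \emph{word} $x$ is a sequence of letters indexed by the ordinals less than some ordinal $|x|$, its \emph{length}.
Positions therefore start at $0$.
The empty word is denoted by $\varepsilon$.
Products indexed by ordinals, and in particular the powers $u^\alpha$, are defined by concatenation.
A nonempty word is \emph{primitive} if it is not of the form $u^\alpha$ with $\alpha\ge2$.

For $i\le j\le|x|$, the \emph{factor} $x[i,j)$ consists of the letters in the positions $t$ with $i\le t<j$.
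It is a \emph{prefix} if $i=0$ and a \emph{suffix} if $j=|x|$.
A factorization $x=uv$ is \emph{nontrivial} if $u,v\ne\varepsilon$.
It can then happen that $v=x$, as in $a^\omega b=a\cdot a^\omega b$.
We write $p\pre x$ if $p$ is a prefix of $x$, and $p\ppre x$ if moreover $p\neq x$.
Two words are \emph{comparable} if one is a prefix of the other.

We use the following facts freely.
The equality $ux=uy$ implies $x=y$.
Two prefixes of a word are comparable.
A nonempty set of words has a longest common prefix.
A factor of $x$ has length at most $|x|$.
Finally, \emph{the suffixes of a word have only finitely many lengths}, because the length of a suffix is a nonincreasing function of its starting position.

\begin{lemma}
\label{lem:periodic}
Let $u,v$ be nonempty words, $p$ a word and $a$ a letter. Then
\begin{enumerate}
\item[\rm (i)] $up=p$ if and only if $u^\omega\pre p$;
\item[\rm (ii)] $pa\pre u^\omega$ if and only if $pa\pre up$;
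\item[\rm (iii)] $u^\omega\ppre v^\omega$ if and only if $u^\omega\pre v$.
\end{enumerate}
In particular, $p\pre u^\omega$ implies $p\pre up$.
\end{lemma}
\begin{proof}
If $up=p$, then every $u^n$ is a prefix of $p$, and so is $u^\omega$.
The converse follows from $uu^\omega=u^\omega$.

Suppose that $pa\pre u^\omega$.
Then $up$ is a prefix of $u^\omega$, at least as long as $p$, and different from $p$ by (i).
Hence $pa\pre up$.
Conversely, if $pa\pre up$, then $p\pre u^np$ for all $n<\omega$.
So $p$ is comparable with every $u^n$, hence with $u^\omega$.
By (i) we get $p\ppre u^\omega$, and thus $pa\pre up\pre u^\omega$.

If $|v|<|u|\omega$, then $|v|\le|u|n$ for some finite $n\ge1$, so that $|v|\omega\le|u|\omega$.
Therefore $u^\omega\ppre v^\omega$ forces $|u^\omega|\le|v|$, that is, $u^\omega\pre v$.
The converse is clear.
\end{proof}

\section{Generalized lexicographical order}
\label{sec:order}

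\begin{definition}
\label{def:order}
For each word $p$, let $<_p$ be a total order on $A$.
We write $x\ll y$ if $pa\pre x$ and $pb\pre y$ for some word $p$ and some letters $a<_pb$.
The associated \emph{generalized lexicographical order} is the total order on words given by
$$
x<y\quad\Longleftrightarrow\quad x\ppre y\ \text{ or }\ x\ll y .
$$
It is \emph{positional} if $<_p$ depends only on $\alpha=|p|$; we then write $<_\alpha$ for $<_p$.
\end{definition}

Note that $x\ll y$ implies $xs\ll yt$ for all words $s,t$.
On words of length $\omega$, the positional orders are those of~\cite{DRR,BW}, and the general ones are those of~\cite{PZ}.

\begin{example}
\label{ex:orders}
The \emph{classical order} is the positional order in which all the $<_\alpha$ coincide.
Call an ordinal $\omega\beta+n$ even or odd according to the parity of the integer $n$.
In the \emph{alternating order}, $<_\alpha$ equals $<_0$ for even $\alpha$, and is the opposite order for odd $\alpha$.
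\end{example}

From now on a generalized lexicographical order is fixed.
For nonempty words we write $u\prec v$, $u\sim v$ and $u\preceq v$ when $u^\omega<v^\omega$, $u^\omega=v^\omega$ and $u^\omega\le v^\omega$, respectively.
For instance $a\sim aa\prec a^\omega$, since $a^\omega\ppre a^{\omega^2}$.
The next result replaces~\cite[Lemma 11]{DRR}.

\begin{lemma}
\label{lem:uv}
Let $u,v$ be nonempty words.
\begin{enumerate}
\item[\rm (i)] If $pa\pre u^\omega$ and $pb\pre v^\omega$ for letters $a\ne b$, then $pa$ is a prefix of $uv^\omega$ and of $(uv)^\omega$.
\item[\rm (ii)] If $u\succ v$, then $uv\succ v$. If $u\sim v$, then $uv\sim v$.
\item[\rm (iii)] If $u\prec v$, then $uv\prec v$ or $uv=v$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), Lemma~\ref{lem:periodic} gives $pa\pre up\pre uv^\omega$ and $p\pre vp$.
Hence $pa\pre uvp$, and $pa\pre(uv)^\omega$ by the same lemma.
This also proves (ii) and (iii) when $u^\omega$ and $v^\omega$ are not comparable.

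If $v^\omega\ppre u^\omega$, then $v^\omega\pre u\ppre(uv)^\omega$, so $uv\succ v$.
If $u^\omega\ppre v^\omega$, then $u^\omega\pre v$, so $uv=v$.
If $u^\omega=v^\omega=X$, then $uvX=X$, so $(uv)^\omega\pre X$; equality holds because $|uv|\omega\ge|u|\omega$.
\end{proof}

By induction, point (ii) shows that for finite $n$
\begin{equation}
\label{eq:chain}
u_0\succeq u_1\succeq\cdots\succeq u_n\quad\Longrightarrow\quad u_0u_1\cdots u_n\succeq u_n .
\end{equation}

\begin{lemma}
\label{lem:threshold}
Let $u$ be a nonempty word, $p$ a word and $a$ a letter. If $u^\omega\ge pa$, then $up\ge pa$.
\end{lemma}
\begin{proof}
If $pa\pre u^\omega$, then $pa\pre up$.
Otherwise $qc\pre pa$ and $qd\pre u^\omega$ for some word $q$ and letters $c<_qd$.
Then $qd\pre uq\pre up$, so $pa\ll up$.
\end{proof}

A sequence $(u_n)_{n<\omega}$ of nonempty words is called \emph{descending} if $u_n\succeq u_{n+1}$ for all $n$, and infinitely many of these inequalities are strict.

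\begin{lemma}
\label{lem:descending}
Let $(u_n)_{n<\omega}$ be descending, and put $x_n=u_nu_{n+1}\cdots$.
\begin{enumerate}
\item[\rm (i)] If $p$ is a common prefix of all the $u_n^\omega$, there are letters $a_0\ge_pa_1\ge_p\cdots$ such that $pa_n$ is a prefix of both $u_n^\omega$ and $x_n$.
\item[\rm (ii)] One has $x_n\ll x_0$ for some $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p=u_n^\omega$ for some $n$, then $u_n$ is a least term of the sequence, which is impossible.
So $pa_n\pre u_n^\omega$ for some letters $a_n$, and these are nonincreasing for $<_p$.

Since $p\pre u_kp$ for every $k$, we have $p\pre u_n\cdots u_kp$ for all $k\ge n$.
Thus $p$ is comparable with each $u_n\cdots u_k$, hence with $x_n$.
If $\mu$ is the least of the lengths $|u_k|$, then $|p|\le\mu\omega\le|x_n|$.
So $p\pre x_n$ for all $n$.
It follows that $pa_n\pre u_np\pre u_nx_{n+1}=x_n$.

For (ii), let $p$ be the longest common prefix of the $u_n^\omega$.
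The $a_n$ are then not all equal, so $a_n<_pa_0$ for some $n$.
\end{proof}

\section{Generalized Lyndon words}
\label{sec:words}

\begin{definition}
\label{def:lyndon}
A nonempty word $w$ is a \emph{generalized Lyndon word}, or briefly a \emph{Lyndon word}, if $u\prec v$ for every nontrivial factorization $w=uv$.
\end{definition}

For finite $w$, this is equivalent to the usual condition that $w^\omega<(vu)^\omega$ for all nontrivial factorizations $w=uv$ (see~\cite[Theorem 14]{DRR} and~\cite{PZ}).

\begin{example}
The Lyndon words on the alphabet $\{a\}$ are the words $a^{\omega^e}$, with $e$ an ordinal.
If $a<_0b$, the word $(ab)^\omega ba$ is a Lyndon word for the alternating order, but not for the classical one.
\end{example}

\subsection{Characterization of generalized Lyndon words}

\begin{lemma}
\label{lem:suffix}
\leavevmode
\begin{enumerate}
\item[\rm (i)] A nonempty word $w$ is a Lyndon word if and only if $w\prec v$ for every nonempty suffix $v\neq w$.
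\item[\rm (ii)] If $u,v$ are Lyndon words and $u\sim v$, then $u=v$.
\item[\rm (iii)] If a word has a $\preceq$-least nonempty suffix, then a shortest such suffix is a Lyndon word.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=uv$ be a nontrivial factorization.
If $v=w$, then $u\prec v$ by Lemma~\ref{lem:periodic}.
If $v\ne w$, then $u\prec v$ is equivalent to $w\prec v$ by Lemma~\ref{lem:uv}.
This proves (i).

For (ii), let $X=u^\omega=v^\omega$ and suppose, say, that $v=ut$ with $t\neq\varepsilon$.
From $utX=X=uX$ we get $tX=X$, so $t^\omega\pre X$ and $t\preceq u$.
This is impossible, as $v$ is a Lyndon word.

For (iii), let $\ell$ be such a suffix, and $v$ a nonempty suffix of $\ell$.
Then $v\succeq\ell$.
If $v\sim\ell$, then $|v|=|\ell|$ by the choice of $\ell$, and $v=\ell$ since both are prefixes of $\ell^\omega$.
We conclude by (i).
\end{proof}

Call a word $x$ \emph{pre-Lyndon} if none of its suffixes $s$ satisfies $s\ll x$.
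Lyndon words and their prefixes are pre-Lyndon.
By Lemma~\ref{lem:descending}, the product of a descending sequence is not.

\begin{lemma}
\label{lem:least}
\leavevmode
\begin{enumerate}
\item[\rm (i)] Every nonempty pre-Lyndon word has a suffix which is a Lyndon word.
\item[\rm (ii)] If $u\prec v$ are Lyndon words, then $u$ has a nonempty suffix $s$ such that $sv$ is a Lyndon word and $sv\preceq uv$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u\ne\varepsilon$ be pre-Lyndon and let $v$ be any word.
We claim that the words $sv$, with $s$ a nonempty suffix of $u$, have a $\preceq$-least element.
Since $|s|\le|u|$, either $u\ll s$ or $s\pre u$.
In the first case $uv\prec sv$.
The second case includes $s=u$, and it occurs for finitely many words $s$, one at most for each length of a suffix.
This proves the claim.
Taking $v=\varepsilon$, we get (i) from Lemma~\ref{lem:suffix}(iii).

In (ii), if $uv=v$ we take $s=u$.
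Otherwise $uv\prec v$, so $uv$ is $\prec$-smaller than every nonempty suffix of $v$.
By the claim, $uv$ has a least nonempty suffix, and every such suffix starts inside $u$.
We apply Lemma~\ref{lem:suffix}(iii) again.
\end{proof}

\subsection{Factorization into generalized Lyndon words}

\begin{definition}
A factorization $x=\prod_{i<\gamma}\ell_i$ into Lyndon words is \emph{normal} if
\begin{enumerate}
\item[\rm (N1)] $\ell_i\succeq\ell_{i+1}$ whenever $i+1<\gamma$;
\item[\rm (N2)] there is no infinite run $\ell_i=\ell_{i+1}=\ell_{i+2}=\cdots$.
\end{enumerate}
\end{definition}

Collecting equal adjacent factors gives the form displayed in the introduction.
The following theorem is our main result.

\begin{theorem}
\label{theo:factorization}
For every alphabet and every generalized lexicographical order, each word, of any ordinal length, has exactly one normal factorization.
\end{theorem}

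The proof cuts a word into canonical pieces, each of which has at most $\omega$ factors.
Let $x$ be a word and $0<j\le|x|$.
We say that $j$ is a \emph{barrier} of $x$ if no factor $x[i,j)$ is a Lyndon word.
Since letters are Lyndon words, a barrier is a limit ordinal.
If $j$ is not a barrier, we let $\pi(j)$ be the least $i$ such that $x[i,j)$ is a Lyndon word.
We need four lemmata.

\begin{lemma}
\label{lem:barrier}
If $x[i,k)$ is a Lyndon word, then $x$ has no barrier $j$ with $i<j\le k$.
\end{lemma}
\begin{proof}
The word $x[i,j)$ is pre-Lyndon, so Lemma~\ref{lem:least}(i) applies.
\end{proof}

For finitely many factors, uniqueness is proved as in~\cite[Theorem 16]{DRR}.

\begin{lemma}
\label{lem:finite}
Let $x=\ell_1\cdots\ell_n$, where $1\le n<\omega$ and $\ell_1\succeq\cdots\succeq\ell_n$ are Lyndon words.
Then every nonempty suffix of $x$ is $\succeq\ell_n$, and $\pi(|x|)=|\ell_1\cdots\ell_{n-1}|$.
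Consequently a word has at most one factorization of this kind.
\end{lemma}
\begin{proof}
A nonempty suffix has the form $s\ell_{i+1}\cdots\ell_n$, where $s$ is a nonempty suffix of $\ell_i$.
As $s\succeq\ell_i$, the first assertion follows from~\eqref{eq:chain}.
A suffix starting before position $|\ell_1\cdots\ell_{n-1}|$ has the form $u\ell_n$, with $u$ a nonempty suffix of $\ell_1\cdots\ell_{n-1}$.
Then $u\succeq\ell_{n-1}\succeq\ell_n$, so $u\ell_n$ is not a Lyndon word.
Thus $x$ determines the position where $\ell_n$ starts, and uniqueness follows by induction on $n$.
\end{proof}

In the next proof, a cut shared by two factorizations is located at the first occurrence of a small factor.
This idea is adapted from the use of minimal factors in~\cite{PZ}.

\begin{lemma}
\label{lem:infinite}
A word is the product of at most one descending sequence of Lyndon words.
\end{lemma}
\begin{proof}
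Let $x=\ell_0\ell_1\cdots=m_0m_1\cdots$ be two such products.
It is enough to show that $\ell_0=m_0$, since we can then cancel this factor and repeat.

Let $p$ be the longest common prefix of all the words $\ell_n^\omega$ and $m_n^\omega$.
Lemma~\ref{lem:descending}(i) gives letters $a_n$ for the first sequence and $b_n$ for the second.
Both $pa_0$ and $pb_0$ are prefixes of $x$, so $a_0=b_0$; call this letter $a$.
By the maximality of $p$, at least one of the sequences $(a_n)$, $(b_n)$ is not constant.

Let $K$ be the set of positions $k<|x|$ such that $x[k,|x|)<pa$.
Suppose that $a_n=a$.
A suffix of $x$ starting inside $\ell_n$ begins with $sp$, where $s$ is a nonempty suffix of $\ell_n$.
Since $s^\omega\ge\ell_n^\omega\ge pa$, Lemma~\ref{lem:threshold} gives $sp\ge pa$.
So no position inside $\ell_n$ belongs to $K$.
If instead $a_n\neq a$, then $a_n<_pa$, and the starting position of $\ell_n$ belongs to $K$.

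Hence $K$ is nonempty exactly when $(a_n)$ is not constant, and in that case $\min K=|\ell_0\cdots\ell_r|$ for some $r\ge0$.
The same holds for the second factorization.
Therefore $K\ne\emptyset$ and
$$
x[0,\min K)=\ell_0\cdots\ell_r=m_0\cdots m_{r'}
$$
for some $r,r'\ge0$.
Lemma~\ref{lem:finite} gives $\ell_0=m_0$.
\end{proof}

As in~\cite{BW,PZ}, an infinite factorization will be obtained as a limit of factorizations of prefixes.
A position may now have infinitely many predecessors, so the finiteness needed for this argument has to be proved.

\begin{lemma}
\label{lem:existence}
Let $x$ be a nonempty word with no barrier less than $|x|$.
If $|x|$ is not a barrier, then $x$ is a finite nonincreasing product of Lyndon words.
If $|x|$ is a barrier, then $x$ is the product of a descending sequence of Lyndon words.
\end{lemma}
\begin{proof}
Let $j\le|x|$ not be a barrier.
The decreasing sequence of ordinals $j,\pi(j),\pi(\pi(j)),\ldots$ reaches $0$ after finitely many steps.
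Let $C(j)$ be the set of its terms, with $C(0)=\{0\}$.
These positions cut $x[0,j)$ into Lyndon words.
If two consecutive ones satisfied $u\prec v$, Lemma~\ref{lem:least}(ii) would give a Lyndon word ending where $v$ ends and starting earlier, against the definition of $\pi$.
So this factorization is nonincreasing, and the first assertion follows.

Suppose now that $\lambda=|x|$ is a barrier.
We establish two facts.

\smallskip
(a) \emph{For each $i<\lambda$, the set $F_i$ of positions $k\le i$ that belong to some $C(j)$ with $i\le j<\lambda$ is finite.}

The elements $\le i$ of such a set $C(j)$ form either $C(i)$, or $C(\pi(h))$ for some $h$ with $\pi(h)<i<h<\lambda$.
It suffices to show that these $\pi(h)$ take finitely many values.
Let $k=\pi(h)$ and $k'=\pi(h')$ be two of them, with $k<k'$, and put $u=x[k,i)$ and $u'=x[k',i)$.
Lemma~\ref{lem:finite}, applied to $x[0,h)$ and to $x[0,h')$, gives
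$$
x[k,h)\preceq x[k',h)\qquad\text{and}\qquad x[k',h')\preceq x[k,h').
$$
The first inequality excludes $u'\ll u$, and the second excludes $u\ll u'$.
If $|u|=|u'|$, it follows that $u=u'$.
But then $x[k,h')=x[k',h')$ is a Lyndon word, contradicting $\pi(h')=k'>k$.
So distinct values of $\pi(h)$ give suffixes of $x[0,i)$ of distinct lengths, and there are finitely many such lengths.

\smallskip
(b) \emph{For each $k<\lambda$, the positions $h$ such that $x[k,h)$ is a Lyndon word are bounded by some $i<\lambda$.}

Otherwise $x[k,\lambda)$ is pre-Lyndon, because a relation $x[t,\lambda)\ll x[k,\lambda)$ implies $x[t,h)\ll x[k,h)$ for all large $h<\lambda$.
By Lemma~\ref{lem:least}(i), $\lambda$ would not be a barrier.

\smallskip
Call $k$ \emph{persistent} if the set of $j<\lambda$ with $k\in C(j)$ is unbounded in $\lambda$.
The position $0$ is persistent.
Let $k$ be persistent, and take $i$ as in (b).
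For an unbounded set of $j>i$, the set $C(j)$ contains $k$, and its next element after $k$ lies in $F_i$.
By (a), one such next element $k'$ occurs for an unbounded set of $j$.
Thus $k'$ is persistent and $\pi(k')=k$.

We obtain persistent positions $0=k_0<k_1<\cdots$ with $\pi(k_{n+1})=k_n$.
For each $i<\lambda$, the persistent positions $\le i$ lie in the finite set $F_i$, so $\sup k_n=\lambda$.
Hence $x$ is the product of the nonincreasing sequence of Lyndon words $x[k_n,k_{n+1})$.
If this sequence were not descending, it would be eventually equal to some word $\ell$, by Lemma~\ref{lem:suffix}(ii).
The nonempty suffixes of $\ell^\omega$ are the words $s\ell^\omega$, with $s$ a nonempty suffix of $\ell$.
By the claim in the proof of Lemma~\ref{lem:least}, they have a least element.
Then $x$ has a Lyndon suffix by Lemma~\ref{lem:suffix}(iii), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:factorization}]
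Let $x$ be a nonempty word, and let $B$ consist of $0$, $|x|$ and the barriers of $x$.
By Lemma~\ref{lem:barrier}, the supremum of a nonempty set of barriers is a barrier.
So for each $t<|x|$ there is a greatest element of $B$ that is $\le t$, as well as a least one that is $>t$.
Thus $x$ is the product of its \emph{segments}, the factors $x[j,j')$ with $j<j'$ consecutive in $B$.
By Lemma~\ref{lem:barrier} again, every occurrence of a Lyndon word lies within a segment.
Hence a segment, viewed as a word, has no barrier less than its length, and its end is a barrier of the segment exactly when it is a barrier of $x$.

By Lemma~\ref{lem:existence}, each segment ending at a barrier is the product of a descending sequence of Lyndon words.
A segment not ending at a barrier must be the last one, and it is a finite nonincreasing product of Lyndon words.
Concatenating these factorizations, we get a normal factorization of $x$, because factors with indices $i$ and $i+1$ always belong to the same segment.

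We turn to uniqueness.
Let $x=\prod_{\beta<\gamma}\ell_\beta$ be any normal factorization, and put $c_\beta=\sum_{\delta<\beta}|\ell_\delta|$ for $\beta\le\gamma$.
We claim that the barriers of $x$ are exactly the $c_\beta$ with $\beta$ a limit ordinal.

Any other position $j>0$ satisfies $c_\delta<j\le c_{\delta+1}$ for some $\delta$, so it is not a barrier by Lemma~\ref{lem:barrier}.
Conversely, let $\beta\le\gamma$ be a limit ordinal and let $i<c_\beta$.
Choose $\delta<\beta$ with $c_\delta\le i<c_{\delta+1}$.
Then $\delta+\omega\le\beta$, and by (N1), (N2) and Lemma~\ref{lem:suffix} the sequence
$$
x[i,c_{\delta+1}),\ \ell_{\delta+1},\ \ell_{\delta+2},\ \ldots
$$
is descending.
Its product is a prefix of $x[i,c_\beta)$ which is not pre-Lyndon.
So $x[i,c_\beta)$ is not a Lyndon word, and the claim is proved.

The given factorization therefore restricts to each segment.
The restriction is a descending sequence if the segment ends at a barrier, and a finite nonincreasing sequence otherwise.
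It is unique by Lemmata~\ref{lem:finite} and~\ref{lem:infinite}.
\end{proof}

The proof, together with Lemma~\ref{lem:finite}, gives the following extension of~\cite[Corollary 18]{DRR}.

\begin{corollary}
\label{cor:last}
The normal factorization of $x$ is finite if and only if $x$ has no barrier.
It has a last factor if and only if $x$ has a Lyndon suffix, and this factor is then the Lyndon suffix that starts first.
\end{corollary}

\begin{example}
The normal factorization of $a^\alpha$ is $a^{\omega^{e_1}}\cdots a^{\omega^{e_k}}$, where $\omega^{e_1}+\cdots+\omega^{e_k}$ is the Cantor normal form of $\alpha$.
If $a<_0b$, the normal factorization of $a^{\omega+3}ba$ is $(a^{\omega+3}b)(a)$ for the classical order, and $(a^\omega)(a)(a)(aba)$ for the alternating order.
\end{example}

\subsection{The first factor}

Let $f(x)$ denote the first factor in the normal factorization of a nonempty word $x$.
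For finite words and the classical order, $f(x)$ is the shortest $p\neq\varepsilon$ such that $x=ps$ with $s=\varepsilon$ or $p\succeq s$~\cite[Theorem 20]{DRR}.
This rule already fails for the alternating order~\cite[Theorem 33]{DRR}.
The following descriptions hold for all orders.
For finite words, the second one is in the spirit of Lazard elimination for Hall sets (see~\cite{R1,R2}).

\begin{theorem}
\label{theo:first}
Let $x$ be a nonempty word.
\begin{enumerate}
\item[\rm 1.] The shortest $p\ne\varepsilon$ such that $x=ps$ with $s=\varepsilon$ or $p\succeq f(s)$ is $f(x)$.
\item[\rm 2.] If $x$ is a finite product of Lyndon words, then $f(x)$ is the minimum, over all finite factorizations $x=m_1\cdots m_k$ into Lyndon words, of the $\preceq$-largest $m_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Write $x=\ell y$ with $\ell=f(x)$.
By (N1), the prefix $\ell$ has the stated property.
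Let $\ell=pq$ be a nontrivial factorization, and let $(m_i)$ be the normal factorization of $q$.
If it has a last factor, this is a suffix of $\ell$, hence $\succeq\ell$.
So $(m_i)$ followed by the normal factorization of $y$ is normal, and $f(qy)=m_0$.
Suppose that $p\succeq m_0$.
If $q=m_0\cdots m_n$ with $n$ finite, then $pm_0\cdots m_{n-1}\succeq m_n$ by~\eqref{eq:chain}.
Otherwise the product of the descending sequence $p,m_0,m_1,\ldots$ is a prefix of $\ell$.
Both conclusions are impossible for a Lyndon word $\ell$.

2. By Lemma~\ref{lem:barrier}, $x$ has no barrier.
So its normal factorization is finite, with largest factor $f(x)$.
Now let $x=m_1\cdots m_k$ be as in the statement, and let $g$ be the largest $m_i$.
We must prove that $f(x)\preceq g$.

Let $M$ be the set of finite, possibly empty, products of Lyndon words $\preceq g$.
For a word $y$ without barrier, write $y=y^+y^-$, where $y^+$ is the product of the normal factors that are $\succ g$.
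Then $y^-\in M$, and all nonempty suffixes of $y^+$ are $\succ g$ by Lemma~\ref{lem:finite}.

We claim that, if $qm$ and $m$ are Lyndon words and $m\preceq g$, then $q\in M$.
Indeed, $q$ has no barrier, so otherwise $q^+\neq\varepsilon$.
We can then write $qm=q^+u_1\cdots u_n$ with $n\geq1$ and nonempty words $u_i\preceq g$; take $n$ minimal.
If $u_i\prec u_{i+1}$, then $u_iu_{i+1}\preceq g$ by Lemma~\ref{lem:uv}(iii), against minimality.
Hence $q^+\succ u_1\succeq\cdots\succeq u_n$, and $q^+u_1\cdots u_{n-1}\succeq u_n$ by~\eqref{eq:chain}.
This is impossible, as $qm$ is a Lyndon word.

Let $t=|x^+|$, and let $j\ge t$ be least such that $x[0,j)$ and $x[t,j)$ both belong to $M$; the value $|x|$ has this property.
Suppose that $j>t$.
Write these two words as products of Lyndon words $\preceq g$, with last factors $x[i,j)$ and $x[i',j)$.
By the claim, the factor of $x$ between the positions $i$ and $i'$ belongs to $M$.
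So $\max(i,i')$ has the same property as $j$ and is smaller, a contradiction.
Thus $j=t$ and $x^+\in M$.
As no nonempty suffix of $x^+$ is $\preceq g$, we get $x^+=\varepsilon$, that is, $f(x)\preceq g$.
\end{proof}

For a finite word $x$, the two points combine as follows: $f(x)$ is the shortest nonempty prefix $p$ such that the rest of $x$ is a product, in any order, of Lyndon words $\preceq p$.

\section{Primitive Lyndon words}
\label{sec:prime}

Following the terminology of~\cite{BC}, we call a primitive Lyndon word a \emph{prime}.

\subsection{Characterization of primes}

The first point below shows that primes can be defined by their suffixes, as is done in~\cite{BC} for the classical order.

\begin{theorem}
\label{theo:structure}
\leavevmode
\begin{enumerate}
\item[\rm 1.] A word $w$ is a prime if and only if it is primitive and $w^\omega\le v^\omega$ for each nonempty suffix $v$ of $w$.
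\item[\rm 2.] The Lyndon words are exactly the words $m^{\omega^e}$, with $m$ a prime and $e$ an ordinal. The pair $(m,e)$ is unique.
\item[\rm 3.] A Lyndon word which is not a prime is a suffix of each of its nonempty suffixes.
\end{enumerate}
\end{theorem}

The proof uses a decomposition which has a counterpart for the classical order in~\cite[Section 3.1]{BC}.

\begin{lemma}
\label{lem:exit}
Let $\ell$ be a prime and $m$ a nonempty word with $m^\omega\pre\ell$.
There are a limit ordinal $\lambda$, a word $p$ and letters $a<_pb$ such that $pa\pre m^\omega$ and $m^\lambda pb\pre\ell^2$.
In particular, $\ell^2$ is not a prefix of any power of $m$.
\end{lemma}
\begin{proof}
The ordinals $\beta$ with $m^{\omega\beta}\pre\ell$ form a bounded set closed under suprema.
Let $\beta\ge1$ be its greatest element, put $\lambda=\omega\beta$, and write $\ell=m^\lambda r$.
Then $m^\omega$ is not a prefix of $r$, so $r\ne\ell$.
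Also $r\neq\varepsilon$, since $\ell$ is primitive.
Hence $m\prec\ell\prec r$, and $m^\omega\ll r^\omega$ by Lemma~\ref{lem:periodic}(iii).
Let $pa\pre m^\omega$ and $pb\pre r^\omega$ with $a<_pb$.
Since $p\pre\ell$, we have $pb\pre rp\pre r\ell$, so $m^\lambda pb\pre\ell^2$.
The last assertion holds because $m^\lambda pa\pre m^{\lambda+\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:structure}]
In point 1, the condition is necessary by Lemma~\ref{lem:suffix}(i).
Assume that it holds, and let $\ell$ be a shortest nonempty suffix of $w$ with $\ell\sim w$.
It is a Lyndon word by Lemma~\ref{lem:suffix}(iii).
Since $w\ppre\ell^\omega$, we have $w=\ell^nt$ with $n$ finite and $t\ppre\ell$.
From $w\ell^\omega=\ell^\omega$ we get $t\ell^\omega=\ell^\omega$.
If $t\neq\varepsilon$, this gives $t\preceq\ell$, hence $t\sim w$, against the choice of $\ell$.
So $w=\ell^n$, and $w=\ell$ by primitivity.

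Let $m$ be a prime and $w=m^{\omega^e}$ with $e\ge1$.
The nonempty suffixes of $w$ are the words $sw$, with $s$ a nonempty suffix of $m$.
If $s=m$, then $sw=w$.
Otherwise $m\prec s$ and $|s^\omega|\le|m^\omega|$, so $m^\omega\ll s^\omega$.
By Lemma~\ref{lem:uv}(i),
\begin{equation}
\label{eq:shift}
m^\omega\ll sm^\omega\qquad\text{for every nonempty suffix }s\ne m\text{ of }m.
\end{equation}
Thus $w\ll sw$, and $w$ is a Lyndon word.

Conversely, let $w$ be a Lyndon word, and write $w=m^\alpha$ with $|m|$ minimal.
Then $m$ is primitive.
If $\alpha$ is not a power of $\omega$, its Cantor normal form gives $\alpha=\beta+\delta$ with $\beta\ge\delta\ge1$.
Then $m^\beta\succeq m^\delta$, which is impossible.
So $\alpha=\omega^e$, and it remains to see that $m$ is a Lyndon word when $e\ge1$.

Let $m=rs$ with $s\ne\varepsilon$ and $s\neq m$.
If $s^\omega\ll m^\omega$, then the suffix $sw$ of $w$ satisfies $sw\ll w$ by Lemma~\ref{lem:uv}(i), a contradiction.
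Suppose that $s^\omega\pre m^\omega$.
Then $sm^\omega=m^\omega$, so $rm^\omega=m^\omega$ and $r^\omega\pre m^\omega$.
Let $t\in\{r,s\}$ have maximal length.
As $|m|\le|t|\cdot2$, we have $t^\omega=m^\omega$.
Since $t\ne m$, it follows that $|t|<|m|$.
But $w$ is a power of $m^\omega$, hence of $t$, against the choice of $m$.
Therefore $m\prec s$, and $m$ is a prime.
Point 3 now follows from the description of the suffixes of $m^{\omega^e}$.

Finally, let $\ell^{\omega^d}=m^{\omega^e}$ with $\ell,m$ primes.
If $d$ or $e$ is zero, the word is primitive, so both are zero.
Otherwise $\ell^\omega$ and $m^\omega$ are comparable.
By Lemmata~\ref{lem:periodic}(iii) and~\ref{lem:exit}, neither is a proper prefix of the other.
Hence $\ell\sim m$, so $\ell=m$, and $d=e$ by comparing lengths.
\end{proof}

\subsection{Factorization into primes}

\begin{definition}
A \emph{prime factorization} of $x$ is an expression $x=\prod_{i<\gamma}m_i^{\alpha_i}$, where the $m_i$ are primes, the $\alpha_i$ are nonzero ordinals, and $m_i\succ m_{i+1}$ whenever $i+1<\gamma$.
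\end{definition}

In~\cite{BC}, a sequence is called \emph{densely nonincreasing} if each interval on which it is not constant contains a term larger than a later one.
Cut a sequence into its maximal constant intervals.
An interval meeting two of them meets two consecutive ones, so the condition says that each value is larger than the next.
Prime factorizations are thus the same thing as densely nonincreasing factorizations into primes.
For a generalized order, both their uniqueness and their existence can fail.

\begin{example}
\label{ex:failure}
Take the positional order on $\{a,b\}$ with $b<_\omega a$, and $a<_\alpha b$ for all $\alpha\ne\omega$.
The words $a$, $b$ and $a^\omega b$ are primes, and $a\prec a^\omega b\prec b$.

The nonempty suffixes of $w=a^\omega ba^\omega$ are $w$, $ba^\omega$ and $a^\omega$.
Since $w\ll(a^\omega)^\omega$, the word $w$ is a Lyndon word, and it is a prime by point 3 of Theorem~\ref{theo:structure}.
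So this word of length $\omega\cdot2$ has two prime factorizations, $w$ and $(a^\omega b)\,(a)^\omega$.

The word $x=a^{\omega\cdot2}b$ is not a prime, because $a^\omega b\ll x$.
Its only expressions as a product of primes are
$$
(a)^{\omega\cdot2}\,(b)\qquad\text{and}\qquad(a)^{\omega+n}\,(a^\omega b),\quad n<\omega .
$$
None of them is a prime factorization.
Declaring $a$ to be larger than $a^\omega b$ would not help, as $x$ would then have infinitely many.
The normal factorization of $x$ is $(a^\omega)(a^\omega b)$.
\end{example}

\begin{theorem}
\label{theo:prime}
For a generalized lexicographical order, the following conditions are equivalent:
\begin{enumerate}
\item[\rm (1)] every word has exactly one prime factorization;
\item[\rm (2)] if $m\prec\ell$ are primes, then $m^\alpha\prec\ell$ for every ordinal $\alpha\ge1$.
\end{enumerate}
If the order is positional, they are also equivalent to:
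\begin{enumerate}
\item[\rm (3)] the orders $<_{\lambda+n}$ and $<_n$ coincide for every limit ordinal $\lambda$ and every $n<\omega$.
\end{enumerate}
\end{theorem}

We first relate prime factorizations to normal ones.

\begin{lemma}
\label{lem:merge}
Let $x$ be a word. Suppose that
$$
\ell\succ m\quad\Longleftrightarrow\quad\ell^{\omega^d}\succ m^{\omega^e}
$$
whenever $\ell,m$ are distinct primes and $\ell^{\omega^d}m^{\omega^e}$ is a factor of $x$.
Then $x$ has exactly one prime factorization.
\end{lemma}
\begin{proof}
Note that $m^{\omega^d}\succeq m^{\omega^e}$ if and only if $d\ge e$.
Write each factor of the normal factorization of $x$ in the form $m^{\omega^e}$ of Theorem~\ref{theo:structure}.
Merge the factors of indices $i$ and $i+1$ whenever they have the same prime.
Each merged run is finite, since otherwise its nonincreasing ordinals $e$ would be eventually constant, against (N2).
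By the hypothesis, the result is a prime factorization.

Conversely, take any prime factorization of $x$, and split each $m^\alpha$ as $m^{\omega^{e_1}}\cdots m^{\omega^{e_k}}$ according to the Cantor normal form of $\alpha$.
By the hypothesis the result is normal, and merging gives back the prime factorization we started with.
So uniqueness follows from Theorem~\ref{theo:factorization}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:prime}]
Call a pair of primes $(m,\ell)$ \emph{bad} if $m\prec\ell\preceq m^\alpha$ for some $\alpha\geq1$.
For a bad pair we cannot have $m^\omega\ll\ell^\omega$.
Hence $m^\omega\pre\ell$ by Lemma~\ref{lem:periodic}(iii), and in particular $|m|<|\ell|$.

\smallskip
$(2)\Rightarrow(1)$.
If $m\prec\ell$ are primes, then $m^{\omega^e}\prec\ell\preceq\ell^{\omega^d}$ for all $d,e$.
So Lemma~\ref{lem:merge} applies to every word.

\smallskip
$(1)\Rightarrow(2)$.
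Suppose that there is a bad pair $(m,\ell)$, and choose one with $|m|$ minimal.
For $e\geq1$ large enough, the Lyndon word $v=m^{\omega^e}$ satisfies $\ell\preceq v$.
As $v$ is not primitive, $\ell\prec v$.
By Lemma~\ref{lem:exit} we have $\ell v\ne v$, so $\ell v\prec v$.
By Lemma~\ref{lem:least}(ii), $\ell$ has a nonempty suffix $s$ such that $w=sv$ is a Lyndon word with $w\prec v$.
Then $w$ is not a suffix of $v$, and point 3 of Theorem~\ref{theo:structure} shows that $w$ is a prime.
So $w$ has a prime factorization with a single factor, of exponent $1$.

By (1), the word $s$ has a prime factorization.
Suppose that it has a last term $q^\beta$.
This is a suffix of $\ell$, so $q^\beta\succeq\ell\succ m$.
If $q\prec m$, then $(q,m)$ is a bad pair and $|q|<|m|$, against our choice.
Hence $q\succeq m$.
Whether or not there is a last term, we can therefore append $m^{\omega^e}$ to the prime factorization of $s$, merging it with $q^\beta$ if $q=m$.
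This gives a prime factorization of $w$ with an infinite exponent, contradicting (1).

\smallskip
$(3)\Rightarrow(2)$.
Suppose that $(m,\ell)$ is bad, and take $\lambda,p,a,b$ as in Lemma~\ref{lem:exit}.
Since $|m^\lambda|$ is a limit ordinal, $|m^\lambda p|$ and $|p|$ have the same finite part.
By (3) they carry the same order, so $m^\lambda pa\ll m^\lambda pb$ and $m^{\lambda+\omega}\ll\ell^\omega$.
Every power of $m$ is comparable with $m^{\lambda+\omega}$, hence less than $\ell^\omega$.
So the pair is not bad.

\smallskip
$(2)\Rightarrow(3)$.
Suppose that (3) fails for some $n$, and let $\lambda$ be the least limit ordinal for which $<_{\lambda+n}$ differs from $<_n$.
Choose letters with $a<_nb$ and $b<_{\lambda+n}a$.
Let $Y$ be the word of length $\omega$ whose letter in position $i$ is the $<_i$-smaller of $a$ and $b$.
Then $pa\pre Y$ for a word $p$ of length $n$, and $Y\ll Z$ for every other word $Z$ of length $\omega$ on $\{a,b\}$.

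Choose $c\in\{a,b\}$ such that $c^\omega$ is not a suffix of $Y$, and put $z=pbc^\omega$.
The nonempty suffixes of $z$ are finitely many words of length $\omega$, all different from $Y$.
So $Y$ has a finite prefix $y$, with $pa\pre y$, such that $y\ll z'$ for all these suffixes $z'$.
Write $y=m^k$ with $m$ primitive.
For a nontrivial factorization $m=uv$, the word $(vu)^k$ differs from $y$ and has the same length, so $y\ll(vu)^k$.
Hence $m$ is a finite Lyndon word, and a prime.

We claim that $\ell=m^\lambda z$ is a prime.
Let $t\ne\ell$ be a nonempty suffix of $\ell$.
If $t$ is a suffix of $z$, then $\ell\ll t$, because $y\pre\ell$.
Otherwise $t=sm^{\mu}z$, where $s$ is a nonempty suffix of $m$ and $\mu\le\lambda$ is a limit ordinal.
If $s\neq m$, then $\ell\ll t$ by~\eqref{eq:shift}.
If $s=m$, then $t=m^\mu z$ and $\mu<\lambda$, so
$$
m^\mu pa\pre\ell\qquad\text{and}\qquad m^\mu pb\pre t .
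$$
As $m$ is finite, $|m^\mu p|=\mu+n$, and $a<_{\mu+n}b$ by the choice of $\lambda$.
Again $\ell\ll t$.
Thus $\ell$ is a Lyndon word.
It is longer than its suffix $z$, so it is a prime by point 3 of Theorem~\ref{theo:structure}.

Now $m\prec\ell$, since $m^\omega\pre\ell$.
On the other hand $m^\lambda pb\pre\ell$, $m^\lambda pa\pre m^{\lambda+\omega}$ and $b<_{\lambda+n}a$.
So $\ell\prec m^{\lambda+\omega}$, and (2) fails.
\end{proof}

The length $\omega\cdot2$ in Example~\ref{ex:failure} is the least possible.

\begin{corollary}
\label{cor:short}
For every generalized lexicographical order, each word of length less than $\omega\cdot2$ has exactly one prime factorization.
\end{corollary}
\begin{proof}
We check the hypothesis of Lemma~\ref{lem:merge}.
If $\ell$ and $m$ are finite, then $\ell^\omega$ and $m^\omega$ differ at a finite position, which decides both comparisons.
If one of $\ell,m$ is infinite, the bound on the length forces $d=e=0$.
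\end{proof}

A word of length $\omega$ is a prime exactly when it is strictly smaller than each suffix starting at a positive position.
At length $\omega$, Corollary~\ref{cor:short} is therefore the factorization theorem of~\cite{BW} and~\cite{PZ}.

\section{Classical Lyndon words and Galois words}
\label{sec:special}

Both orders of Example~\ref{ex:orders} satisfy condition (3) of Theorem~\ref{theo:prime}.
For the classical order we recover the main theorem of~\cite{BC}, which is stated there for countable words on a finite alphabet.

\begin{corollary}
\label{cor:classical}
For the classical order, a word $w$ is a prime if and only if it is primitive and $w\le v$ for each nonempty suffix $v$.
The orders $<$ and $\prec$ agree on primes, and every word has exactly one prime factorization.
\end{corollary}
\begin{proof}
Let $w=pt$ be a nontrivial factorization of a Lyndon word.
From $t\succ p$ we get $(tp)^\omega>p^\omega$.
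The classical order is preserved by left multiplication, so $w^\omega=p(tp)^\omega>p^\omega$.
Thus $p\prec w$ for each nonempty proper prefix $p$ of $w$.

A nonempty suffix $v\ne w$ satisfies $w\prec v$, so it is not a prefix of $w$, and $w\ll v$.
Conversely, if a suffix $v$ of a word $w$ satisfies $w\le v$, then $v=w$ or $w\ll v$.
This proves the first assertion.
If $m<\ell$ are primes, then $m\ll\ell$ or $m\ppre\ell$, and in both cases $m\prec\ell$.
The last assertion follows from Theorem~\ref{theo:prime}.
\end{proof}

The finite Lyndon words for the alternating order are the \emph{Galois words} of~\cite{R2,DRR}.
We give the same name to all primes for this order.
Theorem~\ref{theo:prime} then gives the following result.

\begin{corollary}
\label{cor:galois}
Every word has exactly one densely nonincreasing factorization into Galois words.
Among the positional orders that agree with the alternating order at all finite positions, only the alternating order gives a unique prime factorization for every word.
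\end{corollary}

\section{Remarks and open problems}
\label{sec:conclusions}

A normal factorization is not required to be nonincreasing across limit indices.
Boasson and Carton observed that this cannot be required for the classical order.
The same is true for every order, already at length $\omega+1$.

\begin{example}
\label{ex:limit}
Take any generalized order and two letters $a<_\varepsilon b$.
Let $Y$ be the least word of length $\omega$ on $\{a,b\}$, obtained by choosing the smaller letter at each step.
Uncountably many words of length $\omega$ on $\{a,b\}$ contain all finite words on $\{a,b\}$ as factors, and only countably many end with $Y$.
Let $X$ have the first property and not the second.
For each nonempty suffix $Z$ of $X$, some finite prefix $y$ of $Y$ satisfies $y\ll Z$, and $y$ occurs in $Z$.
So $Z$ is not pre-Lyndon.

In any factorization of $Xb$ into Lyndon words, the last factor is therefore $b$.
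A factor containing the letter $a$ begins with $a$, so it is $\prec b$.
Hence no such factorization is nonincreasing.
\end{example}

This phenomenon does not occur for \emph{rational} words, those built from letters by finitely many products and $\omega$-powers.
By induction on their construction, they have finitely many distinct suffixes, and their nonempty factors are rational.
By Lemma~\ref{lem:suffix}(iii) they have no barrier.
So, for every order, a rational word is in a unique way a \emph{finite} nonincreasing product of Lyndon words, and these are rational.

For the classical order, the factorization of a rational word can be computed from an expression for it~\cite{BC}.
For finite words, the factorization into Galois words can be computed in linear time~\cite{HKYS}.

\begin{open}
Determine the complexity of computing the factorization of a rational word into Galois words, the word being given by an expression.
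\end{open}

\end{document}
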